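\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\pot}{\mathrm{pot}}

\numberwithin{equation}{section}

\begin{document}
\title[Monodromy of abelian varieties]{A short proof of the strong monodromy property for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halle and Nicaise showed that the largest Jordan blocks of monodromy on the middle cohomology of a tamely ramified abelian variety have size one plus the potential toric rank, and that one of them has eigenvalue $\exp(2\pi i c)$, where $c$ is the base change conductor. We give a short proof, valid in every residue characteristic. It uses neither Edixhoven's filtration, nor de Rham or crystalline cohomology, nor weight filtrations.
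\\ MSC2020: 11G10, 14K15, 14D05
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a tamely ramified abelian variety of dimension $g$ over the fraction field $K$ of a henselian discrete valuation ring whose residue field $k$ is algebraically closed. Two basic invariants of its degeneration are Chai's {\em base change conductor} $c(A)$ and the {\em potential toric rank} $t_{\pot}(A)$. Halle and Nicaise proved in \cite{HN-zeta} that $c(A)$ is the only pole of the motivic zeta function of $A$, and that its order is $t_{\pot}(A)+1$. In \cite[Thm.\,5.9]{HN-jumps} they found the same two numbers in the monodromy action on the degree $g$ cohomology of $A$: no Jordan block has size larger than $t_{\pot}(A)+1$, and this size is attained for the eigenvalue $\exp(2\pi i c(A))$. This is their strong form of the motivic monodromy conjecture for abelian varieties.

Their proof has three stages. Edixhoven's theory \cite{edix} expresses $c(A)$ as a sum of jumps, which are read from the Galois action on the Lie algebra of the semi-abelian reduction of $A$. This action is then compared with the one on the Tate module, by means of the degeneration of the Hodge--de Rham spectral sequence \cite{oda} and the equality of crystalline and $\ell$-adic characteristic polynomials. Finally, the Jordan blocks of an exterior power are computed with weight filtrations and the Jacobson--Morozov theorem. The statement about the eigenvalue was later extended to semi-abelian varieties in \cite{HN-book}. There are also analogues for Calabi--Yau degenerations over $\C$, see \cite[\S3]{HN-CY} and \cite[Thm.\,A]{EFM}. These rest on limit mixed Hodge structures, and do not cover positive residue characteristic.

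The purpose of this note is to prove the theorem of Halle and Nicaise in full (Theorem \ref{thm-main}), with a direct argument in place of each of the three stages. First, only the class of $c(A)$ modulo $\Z$ matters, and this class is visible on a generator of the top exterior power of the Lie algebra (Lemma \ref{lem-det}). No jumps are needed. Second, in characteristic $p$ we compare the Lie algebra with the Tate module by counting in two ways the power of $p$ in the degree of one isogeny (Proposition \ref{prop-divides}). Third, the statement about Jordan blocks follows from expanding a wedge product (Lemma \ref{lem-wedge}). The main results that we quote are Weil's formula for the degree of an endomorphism and Grothendieck's description of the Tate module in the case of semi-abelian reduction. The proof in \cite{HN-jumps} relies on these two theorems as well.

The passage through the toric and abelian parts of the reduction, and the treatment of the torus, are taken from \cite[\S4]{HN-jumps}. Measuring base change by the order of a volume form is a familiar idea; see \cite[\S7]{HN-zeta} and \cite[\S2.3]{EFM}. The statement of Proposition \ref{prop-divides} is known, and is contained in \cite[Prop.\,4.1]{HN-jumps}. Our proof of it does not use Dieudonn\'e modules, but it is modelled on the standard argument that Frobenius permutes their eigenspaces. We do not reprove the finer results of \cite{HN-jumps} on individual jumps and their Hodge-theoretic meaning.

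Section \ref{sec-prelim} states the classical facts that we use. Section \ref{sec-lie} contains the first two steps, and Section \ref{sec-jordan} the third step and the proof of the theorem.

\section{Preliminaries and notation}\label{sec-prelim}
Let $R$ be the valuation ring of $K$, let $K^s$ be a separable closure of $K$, and let $K^t\subset K^s$ be the maximal tame extension. We fix a topological generator $\sigma$ of $G(K^t/K)$ and a prime $\ell$ invertible in $k$. The rational $\ell$-adic Tate module is denoted by $V_\ell(\cdot)$.

To say that $A$ is {\em tamely ramified} means that $A'=A\times_K K'$ has semi-abelian reduction for some finite extension $K'$ of $K$ in $K^t$. We fix such an extension, with valuation ring $R'$. Its degree $d$ is invertible in $k$. Let $\cA$ and $\cA'$ be the N\'eron models of $A$ and $A'$. The identity component $G$ of the special fiber $\cA'_s$ is an extension
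$$0\to T\to G\to B\to 0$$
of an abelian variety $B$ by a torus $T$. We put $t=\dim T$ and $b=\dim B$, so that $g=t+b$. By definition, $t_{\pot}(A)=t$.

The N\'eron mapping property gives an inclusion $\Lie(\cA)\otimes_R R'\subset \Lie(\cA')$ of $R'$-lattices in $\Lie(A)\otimes_K K'$. The base change conductor \cite{chai} is
$$c(A)=\frac{1}{d}\,\mathrm{length}_{R'}\bigl(\Lie(\cA')/(\Lie(\cA)\otimes_R R')\bigr).$$

We will use the following classical facts.
\begin{enumerate}
\item[(F1)] Let $f$ be an endomorphism of an abelian $k$-variety. Its characteristic polynomial on the Tate module lies in $\Z[x]$. Its determinant there equals $\deg(f)$ if $f$ is an isogeny, and zero otherwise \cite[\S19, Thm.\,4]{mumford}.

\item[(F2)] Finite commutative $k$-group schemes form an abelian category, on which the order is multiplicative and $\Lie$ is left exact. If $k$ has characteristic $p>0$, the order of such a group scheme $S$ is divisible by $p^{\dim \Lie(S)}$. See \cite[VI$_{\mathrm{A}}$.5.4]{sga3} and \cite[14.4]{waterhouse}.

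\item[(F3)] Put $I'=G(K^s/K')$. Reduction of $K'$-rational torsion points identifies $(V_\ell A)^{I'}$ with $V_\ell G$. Under this identification, $(\gamma-\Id)V_\ell A\subset V_\ell T$ for every $\gamma\in I'$ \cite[IX.2.2--2.4 and IX.3.5]{sga7}.

\item[(F4)] The Galois module $H^g(A\times_K K^s,\Q_\ell)$ is dual to $\bigwedge^g V_\ell A$ \cite[15.1]{milne}. Its subspace of invariants under wild inertia is $H^g(A\times_K K^t,\Q_\ell)$ \cite[I.2.7.1]{sga7}.
\end{enumerate}

\section{Eigenvalues on the Lie algebra}\label{sec-lie}
\subsection{The base change conductor as a determinant}
By the N\'eron mapping property, the automorphism $\Id\times \Spec(\sigma^{-1})$ of $A'$ extends to $\cA'$, compatibly with the group law. Since $\sigma$ acts trivially on $k$, it induces an automorphism $u$ of the algebraic $k$-group $\cA'_s$, with $u^d=\Id$. By construction, the lattice $\Lie(\cA')$ in $\Lie(A)\otimes_K K'$ is stable under $\Id\otimes\sigma$, and the reduction maps
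\begin{equation}\label{eq-red}
A(K')=\cA'(R')\to \cA'_s(k),\qquad \Lie(\cA')\to \Lie(G)
\end{equation}
carry the action of $\sigma$ to that of $u$. We also write $u$ for the induced automorphisms of $G$, $T$ and $B$.

Let $\varpi$ be a uniformizer of $R'$, and let $\zeta\in k$ be the residue class of $\varpi/\sigma(\varpi)$. It is a primitive $d$-th root of unity, because $K'/K$ is totally and tamely ramified and $\sigma$ generates its Galois group.

\begin{lemma}\label{lem-det}
We have $\det(u\,|\,\Lie(G))=\zeta^{d\,c(A)}$.
\end{lemma}
\begin{proof}
Let $\theta$ generate the $R$-module $\bigwedge^g\Lie(\cA)$. The colength of an inclusion of lattices is the valuation of its determinant, so $\theta'=\varpi^{-d\,c(A)}\theta$ generates the $R'$-module $\bigwedge^g\Lie(\cA')$. Since $\sigma$ fixes $\theta$, we have
$$\sigma(\theta')=(\varpi/\sigma(\varpi))^{d\,c(A)}\,\theta'.$$
Now reduce modulo $\varpi$.
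\end{proof}

\subsection{Comparison with the Tate module}
The next result holds for any abelian $k$-variety $B$ and any automorphism $u$ of $B$ such that $u^d=\Id$, with $d$ invertible in $k$.

\begin{prop}\label{prop-divides}
Let $P\in\Z[x]$ be the characteristic polynomial of $u$ on $V_\ell B$. Then the characteristic polynomial of $u$ on $\Lie(B)$ divides the image of $P$ in $k[x]$.
\end{prop}
\begin{proof}
If $k$ has characteristic zero, we may assume that $k=\C$, by the Lefschetz principle. Then $B(\C)=\Lie(B)/\Lambda$ for a lattice $\Lambda$ on which $u$ has characteristic polynomial $P$, and $\Lie(B)$ is a $u$-equivariant quotient of $\Lambda\otimes_\Z\C$.

Suppose that $k$ has characteristic $p>0$. Let $\lambda$ be an eigenvalue of $u$ on $\Lie(B)$, of multiplicity $m$, and let $n\geq 0$ be its multiplicity as a root of $P$ modulo $p$. We must show that $m\leq n$.

Put $r=[\F_p(\lambda):\F_p]$. Since $x^d-1$ is separable modulo $p$, Hensel's lemma lifts the minimal polynomial of $\lambda$ over $\F_p$ to a monic factor $h_0$ of $x^d-1$ in $\Z_p[x]$. Choose $h\in\Z[x]$ such that
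$$h\equiv h_0+p \pmod{p^2},$$
and consider the endomorphism $f=h(u)$ of $B$. Writing $v_p$ for the $p$-adic valuation, it is enough to prove the following two claims.

\medskip
{\em Claim 1: $f$ is an isogeny, and $v_p(\deg f)=rn$.}
The determinant of $f$ on $V_\ell B$ is the integer $\prod_\beta h(\beta)$, where $\beta$ runs over the roots of $P$, with multiplicities. We take these roots in $\overline{\Q}_p$. They are $d$-th roots of unity, and distinct $d$-th roots of unity have distinct residue classes. Thus $v_p(h(\beta))=1$ if $h_0(\beta)=0$, and $v_p(h(\beta))=0$ otherwise. The first case occurs $rn$ times, because each of the $r$ conjugates of $\lambda$ is a root of $P$ modulo $p$ of multiplicity $n$. The claim follows from (F1).

\medskip
{\em Claim 2: $v_p(\deg f)\geq rm$.}
Consider the abelian category of finite commutative $k$-group schemes equipped with an automorphism, which we always denote by $u$. For an object $H$, set
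$$\chi_H=\prod_S\det(x-u\,|\,\Lie(S))\ \in k[x],$$
where $S$ runs over the factors of a composition series of $H$ in this category. By the Jordan--H\"older theorem, $\chi_H$ is well defined and multiplicative in short exact sequences. By (F2) and induction on the length, the characteristic polynomial of $u$ on $\Lie(H)$ divides $\chi_H$, and $p^{\deg\chi_H}$ divides the order of $H$.

Let $(\cdot)^{(p)}$ denote base change along the Frobenius automorphism of $k$, and equip $B^{(p)}$ with $u^{(p)}$. The Frobenius isogeny $F:B\to B^{(p)}$ is equivariant, and $F\circ f=f^{(p)}\circ F$. The kernel of this composite is an extension of $\ker F$ by $\ker f$, and also of $\ker f^{(p)}$ by $\ker F$. Cancelling $\chi_{\ker F}$, we get
$$\chi_{\ker f}=\chi_{\ker f^{(p)}}.$$
The right hand side is obtained from the left hand side by raising the coefficients to the power $p$. Hence $\chi_{\ker f}$ lies in $\F_p[x]$.

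The space $\Lie(\ker f)$ is the kernel of $h(u)$ on $\Lie(B)$. Since $h(\lambda)=0$, it contains the $\lambda$-eigenspace of $u$, which has dimension $m$ because $u$ is diagonalizable. So $\lambda$ is a root of $\chi_{\ker f}$ of multiplicity at least $m$, and then the same is true of each of its $r$ conjugates over $\F_p$. Therefore $rm\leq \deg\chi_{\ker f}\leq v_p(\deg f)$.
\end{proof}

\section{Jordan blocks of monodromy}\label{sec-jordan}
\subsection{Exterior powers}
All the linear algebra that we need is in the following lemma. Eigenvalues are listed with their multiplicities.

\begin{lemma}\label{lem-wedge}
Let $\sigma$ be an automorphism of a finite dimensional complex vector space $V$, and let $d>0$ be an integer such that $N=\sigma^d-\Id$ has square zero. Suppose that $W=\im(N)$ has dimension $t$, and that $\sigma$ has eigenvalues $\beta_1,\ldots,\beta_{2b}$ on $\ker(N)/W$. Then every Jordan block of $M=\bigwedge^{t+b}\sigma$ has size at most $t+1$, and there is a block of size $t+1$ with eigenvalue
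$$\alpha=\det(\sigma\,|\,W)\,\beta_1\cdots\beta_b.$$
\end{lemma}
\begin{proof}
Put $D=M^d-\Id=\bigwedge^{t+b}(\Id+N)-\Id$. This operator sends a wedge product of vectors to the sum of all the products obtained by applying $N$ to a non-empty set of its factors. When we iterate $D$, these sets must be pairwise disjoint, because $N^2=0$. After $t+1$ iterations every term has at least $t+1$ factors in $W$, so that $D^{t+1}=0$.

Choose $v_1,\ldots,v_t\in V$ such that $Nv_1,\ldots,Nv_t$ is a basis of $W$. Since $\sigma$ has finite order on $\ker(N)$, we can also choose eigenvectors $z_1,\ldots,z_b\in\ker(N)$ for $\beta_1,\ldots,\beta_b$ that are linearly independent modulo $W$. The same expansion gives
$$D^t(v_1\wedge\cdots\wedge v_t\wedge z_1\wedge\cdots\wedge z_b)
=t!\;Nv_1\wedge\cdots\wedge Nv_t\wedge z_1\wedge\cdots\wedge z_b.$$
The right hand side is a non-zero eigenvector of $M$ with eigenvalue $\alpha$. As $D$ preserves each generalized eigenspace of $M$, it follows that $D^t$ is non-zero on the one belonging to $\alpha$.

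Finally, the roots of $x^d-1$ are simple, so $D^j$ vanishes on a Jordan block of $M$ if and only if the block has size at most $j$. Both assertions follow.
\end{proof}

\subsection{The theorem of Halle and Nicaise}

\begin{theorem}[{\cite[Thm.\,5.9]{HN-jumps}}]\label{thm-main}
Suppose that the $g$-dimensional abelian $K$-variety $A$ is tamely ramified, and fix any embedding $\Q_\ell\hookrightarrow\C$. All Jordan blocks of $\sigma$ on $H^g(A\times_K K^t,\Q_\ell)\otimes_{\Q_\ell}\C$ have size at most $t_{\pot}(A)+1$. The number $\exp(2\pi i c(A))$ is an eigenvalue of $\sigma$ on this space, and it has a Jordan block of size $t_{\pot}(A)+1$.
\end{theorem}
\begin{proof}
The wild inertia group has finite image in $\mathrm{GL}(V_\ell A)$, because $\ell$ is invertible in $k$. It lies in $I'$, which acts unipotently by (F3), so it acts trivially. The Galois action on $\bigwedge^{2g}V_\ell A\cong\Q_\ell(g)$ is trivial, since $K$ contains all $\ell$-power roots of unity. Thus the wedge product makes $\bigwedge^gV_\ell A$ self-dual, and (F4) gives a $\sigma$-equivariant isomorphism
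$$H^g(A\times_K K^t,\Q_\ell)\cong \textstyle\bigwedge^g V_\ell A.$$

Put $N=\sigma^d-\Id$ on $V_\ell A$. Since $\sigma^d$ topologically generates $G(K^t/K')$, we know from (F3) that $\ker(N)=V_\ell G$ and $\im(N)\subset V_\ell T$. In particular, $N^2=0$, and $N$ has rank $2g-(t+2b)=t$. Hence
$$\im(N)=V_\ell T,\qquad \ker(N)/\im(N)=V_\ell B,$$
and by \eqref{eq-red}, $\sigma$ acts on these spaces as $u$. Let $\varepsilon$ be the determinant of $u$ on $V_\ell T$, and let $\beta_1,\ldots,\beta_{2b}\in\C$ be its eigenvalues on $V_\ell B$. By Lemma \ref{lem-wedge}, it suffices to order the $\beta_j$ in such a way that
\begin{equation}\label{eq-goal}
\exp(2\pi i c(A))=\varepsilon\,\beta_1\cdots\beta_b.
\end{equation}

Put $\xi=\exp(2\pi i/d)$, and let $\rho:\Z[\xi]\to k$ be the ring morphism that sends $\xi$ to $\zeta$. If $Y$ is the cocharacter lattice of $T$, then $V_\ell T=Y\otimes\Q_\ell(1)$ and $\Lie(T)=Y\otimes k$. So $\varepsilon=\det(u\,|\,Y)$, and the determinant of $u$ on $\Lie(T)$ is $\rho(\varepsilon)$. The image of $P=\prod_j(x-\beta_j)$ in $k[x]$ is $\prod_j(x-\rho(\beta_j))$. By Proposition \ref{prop-divides}, we can therefore order the $\beta_j$ so that $\rho(\beta_1),\ldots,\rho(\beta_b)$ are the eigenvalues of $u$ on $\Lie(B)$. Now Lemma \ref{lem-det} yields
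$$\rho(\xi^{d\,c(A)})=\det(u\,|\,\Lie(T))\cdot\det(u\,|\,\Lie(B))=\rho(\varepsilon\,\beta_1\cdots\beta_b).$$
Both sides of \eqref{eq-goal} are $d$-th roots of unity, and $\rho$ is injective on these because $\zeta$ has order $d$. This proves \eqref{eq-goal}.
\end{proof}

\end{document}
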